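\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rek}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{probleme}[thm]{Problem}
\newenvironment{pf}[1][Proof]{\noindent\textit{#1.}\ }{\hfill$\Box$\medskip}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Nash problem for $\mathbf{E_6}$ and a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Nash problem asks whether a normal surface singularity has as many families of arcs as its minimal resolution has exceptional curves. We give a short proof that this is so for the rational double point $\mathbf{E_6}$, a theorem of C.~Pl\'enat and M.~Spivakovsky. We write down six arcs and show that no family contains two of them. A rescaling of the parameter reduces the question to one about three polynomials in one variable, which is settled by counting the roots of a Wronskian. The proof needs no curve selection lemma and no computation in jet schemes.
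\end{abstract}

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed and has characteristic zero.

Consider a normal surface singularity $(S,0)$ over $\Bbbk$, and denote by $E_i$, $i\in\Delta$, the irreducible exceptional curves of its minimal resolution.

\begin{df}
By an \textbf{arc} we mean a local homomorphism of $\Bbbk$-algebras $\mathcal O_{S,0}\to\Bbbk[[t]]$. The irreducible components of the space $H$ of all arcs are the \textbf{families of arcs}.
\end{df}

J.~Nash \cite{N} attached an exceptional curve to every family, showed that this assignment is injective, and asked whether every $E_i$ occurs. Following M.~Lejeune-Jalabert, write $N_i$ for the set of arcs whose lifting to the resolution is transverse to $E_i$ and misses the other exceptional curves. The closures $\overline{N_i}$ are irreducible and
\begin{equation}\label{eq:cover}
H=\bigcup_{i\in\Delta}\overline{N_i}
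\end{equation}
(see \cite{N}, or \cite[\S2]{PP}). Nash's question thus takes the following form.

\begin{probleme}\label{problem}
Does $i\ne j$ imply $\overline{N_i}\not\subset\overline{N_j}$?
\end{probleme}

Among the rational double points, $\mathbf{A_n}$ was treated by Nash, $\mathbf{D_n}$ by C.~Pl\'enat \cite{Pl}, and $\mathbf{E_6}$ by Pl\'enat and M.~Spivakovsky \cite{PS}, who exclude the inclusions one at a time, partly by computer. The case of $\mathbf{E_6}$ is also covered by the work of M.~Pe Pereira on quotient singularities \cite{PP}, of M.~Leyton-Alvarez on $\mathbf{E_6}$, $\mathbf{E_7}$ and other hypersurfaces \cite{LA}, and of A.~Reguera on rational singularities \cite{R2}. J.~Fern\'andez de Bobadilla and Pe Pereira \cite{FP} solved the problem for all surfaces, and T.~de Fernex and R.~Docampo \cite{dFD} gave an algebraic proof of their theorem. These last five papers study the wedges introduced by Lejeune-Jalabert \cite{LJ}, whose existence rests on Reguera's curve selection lemma for arc spaces \cite{R1}. More recently, de Fernex and S.-H.~Wang \cite{dFW} have treated rational double points in all characteristics without wedges, by solving the jet equations level by level and comparing the resulting sets.

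Our purpose is to give a simpler proof of the theorem of \cite{PS}.

\begin{thm}\label{main}
If $(S,0)$ is the rational double point $\mathbf{E_6}$, then $\overline{N_i}\not\subset\overline{N_j}$ for all $i\ne j$. In other words, the Nash map of $\mathbf{E_6}$ is bijective.
\end{thm}

From now on $S\subset\Bbbk^3$ is given by
$$
F=z^2+y^3+x^4=0 .
$$
All we use about its minimal resolution is that $\#\Delta=6$. An arc is a triple of series
\begin{equation}\label{eq:arc}
x(t)=\sum_{j\ge1}a_jt^j,\qquad y(t)=\sum_{j\ge1}b_jt^j,\qquad z(t)=\sum_{j\ge1}c_jt^j
\end{equation}
satisfying $F=0$, and the closed subsets of $H$ are those defined by polynomial equations in the $a_j,b_j,c_j$. The \emph{order} of the arc is $(\ord_tx,\ord_ty,\ord_tz)$. Orders are compared componentwise. Put
$$
\mathcal T=\{(2,2,3),\ (1,2,2),\ (2,3,4),\ (3,4,6)\}.
$$
These triples are taken from \cite{PS}, where they appear as the orders of $x,y,z$ along the $E_i$. The theorem will follow quickly from the next statement.

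\begin{prop}\label{order}
If an irreducible closed set $C\subset H$ contains an arc of order $\tau\in\mathcal T$, then every arc in $C$ has order at least $\tau$.
\end{prop}

The proof has two steps. The first is to show that $F=0$ forces $z$ to divide the Wronskian $4x'y-3xy'$, and that certain polynomials of degrees $\tau$ with this divisibility property must be monomials. The count of roots used here is modelled on the proof of the Mason--Stothers theorem \cite{St,Mas}. The second step is to rescale $t$ in the generic arc of $C$. If the proposition were false, the rescaling would produce such polynomials which are not all monomials.

The rescaling is a form of the passage to weighted leading terms of a wedge, an idea found in \cite{LJ}, \cite{PS} and \cite{LA}. The last of these also uses unique factorization, in a ring of power series in two variables, and is the closest in spirit to our argument. Non-zero common roots of our polynomials are the analogue of Pe Pereira's \emph{returns} \cite{PP}. What we add is the Wronskian, which replaces the analysis of individual inclusions. We also observe that the rescaling does not need a \emph{discrete} valuation, so that the curve selection lemma can be replaced by the elementary existence theorem for valuation rings.

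The first step occupies \S\ref{wronskian}. In \S\ref{valued} we collect the textbook facts on valued fields needed for the second. Proposition \ref{order} and Theorem \ref{main} are proved in \S\ref{proofs}.

\section{The singularity $\mathbf{E_6}$ and the Wronskian}\label{wronskian}

\noindent\textbf{Notation.} For elements $x,y$ of a ring with a derivation $f\mapsto f'$, we put
$$
W(x,y)=4x'y-3xy' .
$$

\begin{lem}\label{divides}
Let $R$ be a unique factorization domain with a derivation. If $x,y,z$ are non-zero elements of $R$ with $z^2+y^3+x^4=0$, then $z$ divides $W=W(x,y)$.
\end{lem}

\begin{pf}
Substituting $y^3=-z^2-x^4$ and its derivative $3y^2y'=-2zz'-4x^3x'$ into $y^2W=4x'y^3-3xy^2y'$ gives
\begin{equation}\label{eq:identity}
y^2W=2z\,(xz'-2x'z).
\end{equation}
Let $\nu$ be the order of vanishing at a prime element of $R$, and put $\alpha=\nu(x)$, $\beta=\nu(y)$, $\gamma=\nu(z)$. We must show that $\nu(W)\ge\gamma$. Suppose instead that $\nu(W)\le\gamma-1$; in particular $\gamma>0$.

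A derivation lowers $\nu$ by at most one. Hence the definition of $W$ gives $\nu(W)\ge\alpha+\beta-1$, and (\ref{eq:identity}) gives $2\beta+\nu(W)\ge\alpha+2\gamma-1$. Therefore
$$
\alpha+\beta\le\gamma\le2\beta-\alpha .
$$
It follows that $\beta>0$ and $2\alpha\le\beta$, so that $4\alpha<3\beta$ and $4\alpha<2\alpha+2\beta\le2\gamma$. Thus $x^4$ has strictly smaller order than both $y^3$ and $z^2$, which contradicts the equation.
\end{pf}

\begin{rek}
Up to sign, $(4y\,dx-3x\,dy)/z$ is the contraction of the $2$-form $dx\wedge dy/z$ with the Euler vector field of $S$. The lemma reflects the classical fact that this $2$-form has no poles on the minimal resolution. We will not use this interpretation.
\end{rek}

Every triple $\tau=(l,m,n)\in\mathcal T$ satisfies
\begin{equation}\label{eq:numerics}
n=l+m-1\qquad\text{and}\qquad 2n=\min\{4l,3m\}.
\end{equation}
Give $x,y,z$ the weights $l,m,n$, and let $F_\tau$ be the sum of the terms of $F$ of lowest weight, namely $2n$:
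$$
F_{(2,2,3)}=z^2+y^3,\qquad F_{(1,2,2)}=F_{(2,3,4)}=z^2+x^4,\qquad F_{(3,4,6)}=F .
$$

\begin{lem}\label{monomials}
Let $\tau=(l,m,n)\in\mathcal T$, and let $L$ be an algebraically closed field of characteristic zero. Let $x,y,z\in L[t]$ have degrees exactly $l,m,n$. Suppose that $x(0)=0$, that $F_\tau(x,y,z)=0$, and that $z$ divides $W=W(x,y)$, the derivation being $d/dt$. Then $x,y,z$ are constant multiples of $t^l,t^m,t^n$.
\end{lem}

\begin{pf}
Since $\deg W\le l+m-1=n$, we have $W=\kappa z$ with $\kappa\in L$. Let $\xi$ be a root of $xy$, and let $\alpha,\beta$ be its multiplicities in $x$ and $y$. Then, for some $u\in L^*$,
\begin{equation}\label{eq:local}
W=(4\alpha-3\beta)\,u\,(t-\xi)^{\alpha+\beta-1}+\text{higher powers of }(t-\xi).
\end{equation}
\begin{itemize}
\item Suppose $\tau=(3,4,6)$. The terms of degree $6$ in $4x'y$ and $3xy'$ are equal, so $\kappa=0$ and $W=0$. At $\xi=0$ we have $1\le\alpha\le3$, and $4\alpha=3\beta$ by (\ref{eq:local}). Hence $\alpha=3$ and $\beta=4$. So $x$ and $y$ are monomials, and so is $z$, because $z^2=-y^3-x^4$.

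\item Suppose $\tau\ne(3,4,6)$. At every root $\xi$ of $xy$ we have $\alpha\le l\le2$ and $(\alpha,\beta)\ne(0,0)$, hence $4\alpha\ne3\beta$. By (\ref{eq:local}), $\kappa\ne0$ and $z$ vanishes at $\xi$ to order exactly $\alpha+\beta-1$. Moreover, every root of $z$ is a root of $xy$, since $z^2$ equals $-y^3$ or $-x^4$. If $xy$ has $s$ distinct roots, adding up the orders of $z$ gives $n=l+m-s$. By (\ref{eq:numerics}), $s=1$. Thus $0$ is the only root of $xyz$.
\end{itemize}
This proves the lemma in both cases.
\end{pf}

\section{Valued fields}\label{valued}

\subsection{A substitute for curve selection}

The following lemma is standard in valuation theory. Note that the ring $A$ need not be Noetherian.

\begin{lem}\label{valuation}
Let $A$ be a domain, $\mathfrak p$ a prime ideal, and $G$ a finite subset of $\mathfrak p$ containing a non-zero element. There exist an algebraically closed field $K$, complete for a non-archimedean absolute value, and a ring homomorphism $\varphi:A\to K$ such that
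$$
|\varphi(f)|\le1\ \text{ for }f\in A,\qquad
|\varphi(f)|=1\ \text{ for }f\in A\setminus\mathfrak p,\qquad
0<\max_{g\in G}|\varphi(g)|<1 .
$$
\end{lem}

\begin{pf}
Choose a valuation ring $V$ of the fraction field of $A$ which dominates $A_{\mathfrak p}$ \cite[Theorem 10.2]{Mat}. Some $g_0\in G$ divides all the elements of $G$ in $V$, and this $g_0$ is neither zero nor a unit. The prime ideals of $V$ form a chain. Let $P$ be the union of those which do not contain $g_0$, and $Q$ the intersection of those which do. Then $P\subsetneq Q$ are prime ideals with no prime between them. So $V_1=V_Q/PV_Q$ is a valuation ring of dimension one, and is therefore the unit ball of a non-archimedean absolute value on its fraction field \cite[Theorem 10.7]{Mat}.

In $V_1$, the elements of $A\setminus\mathfrak p$ become units, $g_0$ becomes a non-zero non-unit, and the elements of $G$ become multiples of $g_0$. Extend the absolute value to an algebraic closure of the fraction field of $V_1$, and let $K$ be the completion, which is again algebraically closed. The composite $A\to V_1\to K$ has the required properties.
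\end{pf}

\subsection{Power series on the unit disc}\label{tate}

Let $K$ be as in Lemma \ref{valuation}, and let $L$ be its residue field, which is algebraically closed. The Tate algebra $K\langle t\rangle$ is the ring of series $f=\sum f_jt^j\in K[[t]]$ with $|f_j|\to0$. Put $\|f\|=\max_j|f_j|$. We use two basic facts \cite[\S2.2]{B}:
\begin{itemize}
\item $K\langle t\rangle$ is a unique factorization domain;
\item $\|fg\|=\|f\|\,\|g\|$ for all $f,g\in K\langle t\rangle$.
\end{itemize}
The derivation $d/dt$ preserves $K\langle t\rangle$ and does not increase the norm. If $\|f\|\le1$, reducing the coefficients of $f$ gives a \emph{polynomial} $\bar f\in L[t]$. This reduction commutes with sums, products and $d/dt$.

\section{Rescaling and proof for the $\mathbf{E_6}$ singularity}\label{proofs}

\begin{pf}[Proof of Proposition \ref{order}]
Write $\tau=(l,m,n)$. Let $A$ be the coordinate ring of $C$, that is, the quotient of $\Bbbk[a_j,b_j,c_j:j\ge1]$ by the ideal of polynomials vanishing on $C$. It is a domain, and the series (\ref{eq:arc}), read in $A[[t]]$, satisfy $F=0$. Let $\mathfrak p\subset A$ be the maximal ideal of the given arc of order $\tau$. It contains none of $a_l,b_m,c_n$, and it contains the finite set
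$$
G=\{a_j:j<l\}\cup\{b_j:j<m\}\cup\{c_j:j<n\}.
$$
We have to prove that every element of $G$ is zero in $A$. Suppose not, and take $\varphi:A\to K$ as in Lemma \ref{valuation}. The residue field $L$ of $K$ contains $\Bbbk$, so it has characteristic zero.

Apply $\varphi$ to the coefficients of (\ref{eq:arc}), keeping the same names for the images. We obtain a solution $x,y,z\in tK[[t]]$ of $F=0$ whose coefficients have absolute value at most $1$, with $|a_l|=|b_m|=|c_n|=1$. Moreover, the largest $r$ of the numbers
$$
|a_j|^{1/(l-j)}\quad(j<l),\qquad |b_j|^{1/(m-j)}\quad(j<m),\qquad |c_j|^{1/(n-j)}\quad(j<n)
$$
satisfies $0<r<1$. As $K$ is algebraically closed, there is $\rho\in K$ with $|\rho|=r$. Put
$$
X=\rho^{-l}x(\rho t),\qquad Y=\rho^{-m}y(\rho t),\qquad Z=\rho^{-n}z(\rho t).
$$
The coefficient of $t^j$ in $X$ has absolute value $|a_j|\,r^{j-l}$. This is at most $1$ for $j<l$, equal to $1$ for $j=l$, and at most $r^{j-l}$ for $j>l$. The corresponding estimates hold for $Y$ and $Z$. Hence $X,Y,Z$ are elements of $K\langle t\rangle$ of norm $1$, and their reductions $\bar X,\bar Y,\bar Z\in tL[t]$ have degrees exactly $l,m,n$. A coefficient at which the maximum $r$ is attained gives a non-zero term of lower degree in one of them. Thus
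\begin{equation}\label{eq:notmonomials}
\bar X,\ \bar Y,\ \bar Z\ \text{ are not all monomials.}
\end{equation}

We now check the remaining hypotheses of Lemma \ref{monomials}. We have
$$
Z^2+\rho^{3m-2n}Y^3+\rho^{4l-2n}X^4=0,
$$
and by (\ref{eq:numerics}) the reduction of this equation is $F_\tau(\bar X,\bar Y,\bar Z)=0$. Next, apply Lemma \ref{divides} to the solution $(\rho^lX,\rho^mY,\rho^nZ)$ of $F=0$ in $K\langle t\rangle$. Since $\rho$ is a non-zero constant, we get $W(X,Y)=hZ$ with $h\in K\langle t\rangle$. As $\|Z\|=1$, we have $\|h\|=\|W(X,Y)\|\le1$, and reduction gives $W(\bar X,\bar Y)=\bar h\bar Z$.

By Lemma \ref{monomials}, the polynomials $\bar X,\bar Y,\bar Z$ are monomials. This contradicts (\ref{eq:notmonomials}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Fix $\iota\in\Bbbk$ with $\iota^2=-1$. Taking square roots of power series with constant term $1$, consider the following six arcs on $S$:
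$$
\begin{array}{ll}
\bigl(t^2,\ t^2,\ \iota\,t^3\sqrt{1+t^2}\,\bigr),\qquad
&\bigl(t,\ t^2,\ \pm\iota\,t^2\sqrt{1+t^2}\,\bigr),\\[2mm]
\bigl(t^3,\ t^4,\ \iota\sqrt2\,t^6\bigr),
&\bigl(t^2,\ t^3,\ \pm\iota\,t^4\sqrt{1+t}\,\bigr).
\end{array}
$$
Their orders belong to $\mathcal T$. We claim that no irreducible closed set $C\subset H$ contains two of them.

Suppose that $C$ does. Proposition \ref{order}, applied to each of the two arcs, shows that they have the same order $\tau=(l,m,n)$. So $\tau$ is $(1,2,2)$ or $(2,3,4)$, and the two arcs differ by the sign of $z$. By the same proposition, every arc in $C$ has order at least $\tau$. Since $2n=4l<3m$, the coefficient of $t^{2n}$ in $F$ gives
$$
0=c_n^2+a_l^4=(c_n-\iota a_l^2)(c_n+\iota a_l^2)\qquad\text{on }C .
$$
As $C$ is irreducible, one of the two factors vanishes on all of $C$. But each factor is non-zero at one of our two arcs. This proves the claim.

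By (\ref{eq:cover}), the six arcs lie in the union of the six irreducible closed sets $\overline{N_i}$, and by the claim each of these sets contains at most one of them. Hence each $\overline{N_i}$ contains exactly one of the arcs, and this arc lies in no other $\overline{N_j}$. Therefore $\overline{N_i}\not\subset\overline{N_j}$ whenever $i\ne j$.
\end{pf}

\begin{rek}
The proof is the same if $H$ is regarded as a scheme rather than as a set of $\Bbbk$-points: one takes for $A$ the coordinate ring of $C$ with its reduced structure. In neither setting does $\Bbbk$ need to be uncountable.
\end{rek}

\begin{thebibliography}{99}

\bibitem{B} S.~Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math. 2105, Springer, 2014.

\bibitem{dFD} T.~de Fernex, R.~Docampo, \emph{Terminal valuations and the Nash problem}, Invent. Math. 203 (2016), 303--331.

\bibitem{dFW} T.~de Fernex, S.-H.~Wang, \emph{Arcs on rational double points in arbitrary characteristic}, with an appendix by T.~de Fernex, R.~Docampo and G.~Martin, arXiv:2508.12423.

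\bibitem{FP} J.~Fern\'andez de Bobadilla, M.~Pe Pereira, \emph{The Nash problem for surfaces}, Ann. of Math. (2) 176 (2012), 2003--2029.

\bibitem{LJ} M.~Lejeune-Jalabert, \emph{Arcs analytiques et r\'esolution minimale des singularit\'es des surfaces quasi-homog\`enes}, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980, 303--336.

\bibitem{LA} M.~Leyton-Alvarez, \emph{R\'esolution du probl\`eme des arcs de Nash pour une famille d'hypersurfaces quasi-rationnelles}, Ann. Fac. Sci. Toulouse Math. (6) 20 (2011), 613--667; arXiv:1101.5786.

\bibitem{Mas} R.~C.~Mason, \emph{Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge University Press, 1984.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{N} J.~F.~Nash, \emph{Arc structure of singularities}, Duke Math. J. 81 (1995), 31--38.

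\bibitem{PP} M.~Pe Pereira, \emph{Nash problem for quotient surface singularities}, J. London Math. Soc. (2) 87 (2013), 177--203; arXiv:1011.3792.

\bibitem{Pl} C.~Pl\'enat, \emph{The Nash problem of arcs and the rational double points $D_n$}, Ann. Inst. Fourier 58 (2008), 2249--2278.

\bibitem{PS} C.~Pl\'enat, M.~Spivakovsky, \emph{The Nash problem of arcs and the rational double point $E_6$}, Kodai Math. J. 35 (2012), 173--213; arXiv:1011.2426.

\bibitem{R1} A.~J.~Reguera, \emph{A curve selection lemma in spaces of arcs and the image of the Nash map}, Compositio Math. 142 (2006), 119--130.

\bibitem{R2} A.~J.~Reguera, \emph{Arcs and wedges on rational surface singularities}, J. Algebra 366 (2012), 126--164.

\bibitem{St} W.~W.~Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford (2) 32 (1981), 349--370.

\end{thebibliography}

\end{document}
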